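\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\pdtau}{\partial_{\tau}}
\newcommand{\nabh}{\hat{\nabla}}
\newcommand{\nabt}{\widetilde{\nabla}}
\newcommand{\gt}{\tilde{g}}
\newcommand{\Xt}{\tilde{X}}
\newcommand{\Yt}{\tilde{Y}}
\newcommand{\Rc}{\operatorname{Rc}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\Rmt}{\widetilde{\operatorname{Rm}}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dfn}{\doteqdot}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Yc}{\mathcal{Y}}

\title[Backward uniqueness from a single energy inequality]
{Backward uniqueness for geometric evolution equations from a single
energy inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

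\begin{document}

\begin{abstract}
We give a short proof of Kotschwar's backward uniqueness theorem for coupled
parabolic and ordinary differential inequalities on a complete manifold, which
applies to the Ricci and cross-curvature flows. One integration by parts shows
that, for a solution with zero data, the Dirichlet energy dominates every
multiple of the squared $L^2$-norm. The proof needs no frequency quotient,
logarithmic convexity, or smoothed distance function, and uses curvature only
to bound the growth of volume.
\end{abstract}

\maketitle

\section{Introduction}

Two complete Ricci flows of bounded curvature which agree at some time agree at
all earlier times. Kotschwar \cite{Ko1}, adapting an idea of Alexakis
\cite{Al}, proved this by arranging the differences of the curvatures,
connections, and metrics into two sections $X$ and $Y$. The first satisfies a
parabolic inequality and the second an ordinary differential inequality. His
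general backward uniqueness theorem for such pairs has since been applied or
adapted to extrinsic flows \cite{H}, \cite{LeM}, \cite{LiM} and to flows of
$G_2$-structures \cite{LLM}.

We know of two proofs of the general theorem. The one in \cite{Ko1} uses
Carleman estimates modeled on those of Lees and Protter \cite{LP}. The shorter
one in \cite{Ko2} follows Agmon and Nirenberg \cite{AN}. Write $\Ec$ for the
squared $L^2$-norm of $(X,Y)$ and $\Fc$ for the Dirichlet energy of $X$. On an
interval where $\Ec>0$, that proof first bounds the frequency $\Fc/\Ec$, and
then integrates a second inequality, for $\log\Ec$, to reach a contradiction.
On a noncompact manifold it also requires a distance-like function with bounded
Hessian, and it must carry cut-off errors, divided by the localized energy,
through both steps. The same two steps appear in the concise argument of
Colding and Minicozzi \cite{CM} for a parabolic inequality on a fixed weighted
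manifold.

The purpose of this note is to replace both steps with one linear inequality.
Let $\tau$ be backward time, and multiply the solution by
$\exp(-\int_0^\tau k)$, where $k(\tau)\geq1$ is arbitrary. On a closed
manifold, an integration by parts shows that the energies of the rescaled
solution satisfy
\[
 \dot\Fc-k\dot\Ec+c(\Fc+k\Ec)\geq0
\]
with $c$ independent of $k$. If $\dot k=-2ck$, this says that
$e^{c\tau}(\Fc-k\Ec)$ is nondecreasing. A solution with zero data therefore has
$\Fc\geq k\Ec$. The rescaling factor cancels from this inequality and $k$ is as
large as we like, so $\Ec=0$. Since we never divide by $\Ec$, the noncompact
case requires only a Lipschitz weight and dominated convergence.

The ingredients are old. Rescaling and expanding a square is the opening step
of the Carleman method \cite{LP}, and we absorb the gradient of the cut-off as
in \cite[Section 3]{Ko1}. The doubly exponential factor is that of Yamamoto
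\cite{Y} and Cannarsa--Yamamoto \cite{CY}. The computations in
\cite[Section 3]{Ko1} and in the first step of \cite[Lemma 1]{CY} are the
closest to ours that we know. In those arguments, the terms at the ends of the
time interval are cut off or estimated in absolute value, and a second integral
identity is then needed to control the gradient. Our observation is that the
endpoint term $\Fc-k\Ec$, kept with its sign, already proves the theorem. The
persistence of $\Fc\geq k\Ec$ can also be read as the Agmon--Nirenberg
frequency bound with its denominator cleared, so that it makes sense for zero
data. Indefinite quadratic forms are used in a similar spirit by Kato \cite{Ka}
for the reduced wave equation, and in the cone conditions of the theory of
inertial manifolds \cite{MS}.

Section \ref{sec:bu} contains the whole proof of the main theorem of
\cite{Ko2} (Theorem 3 there), with weaker assumptions on curvature and growth.
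We make explicit one bound which is used tacitly in \cite{Ko2}, and show by an
example that the theorem is false without it. Sections \ref{sec:apps} and
\ref{sec:higher}, on which the proof does not depend, recall the geometric
applications and treat fourth-order systems on closed manifolds.

\section{Backward uniqueness for second-order systems}\label{sec:bu}

\subsection{Setting and notation}
Let $M$ be a connected $n$-manifold without boundary, and let $g(\tau)$,
$\tau\in[0,\Omega]$, be a smooth family of metrics with Levi-Civita connections
$\nabla$ and volume densities $d\mu$. Fix $x_0\in M$ and put
$r_0\dfn d_{g(0)}(\cdot,x_0)$. Let $\Xc$ and $\Yc$ be vector bundles over $M$
with smooth families of metrics, whose orthogonal sum we call $\gamma(\tau)$.
Let $\nabh(\tau)$ be a smooth family of connections on $\Xc$ compatible with
$\gamma(\tau)$, extended to $\Xc$-valued tensors by means of $\nabla$. Write
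$b\dfn\pdtau g$ and $\beta\dfn\pdtau\gamma$. Norms and inner products are those
of $g(\tau)$ and $\gamma(\tau)$.

Given a smooth family of symmetric tensors $\Lambda^{ij}(\tau)$, set
\[
 \Box\dfn\Lambda^{ij}\nabh_i\nabh_j,\qquad
 \Dc\dfn\Box+(\nabla_i\Lambda^{ij})\nabh_j,\qquad
 |\xi|^2_\Lambda\dfn\Lambda^{ij}\langle\xi_i,\xi_j\rangle,
\]
where $\xi$ is a real- or $\Xc$-valued one-form. We assume that, for some
$\lambda,L_0>0$,
\begin{equation}\label{eq:bounds}
 \Lambda^{ij}\geq\lambda g^{ij},\qquad
 |b|+|\beta|+|\Lambda|+|\nabla\Lambda|+|\pdtau\Lambda|
 +\big|[\pdtau,\nabh]\big|\leq L_0
\end{equation}
on $M\times[0,\Omega]$. We consider smooth families of sections $X(\tau)$ of
$\Xc$ and $Y(\tau)$ of $\Yc$ for which
\begin{equation}\label{eq:system}
 |\pdtau X+\Box X|+|\pdtau Y|\leq C_0\big(|X|+|\nabh X|+|Y|\big).
\end{equation}

\subsection{An integral inequality}
For a smooth function $k:[0,\Omega]\to[1,\infty)$, define
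\[
 \theta(\tau)\dfn\exp\Big(-\int_0^\tau k(s)\,ds\Big),\qquad
 \Xt\dfn\theta X,\qquad \Yt\dfn\theta Y.
\]
Put $u\dfn|\Xt|^2+|\Yt|^2$ and $v\dfn|\nabh\Xt|^2_\Lambda$. For a compactly
supported Lipschitz function $\phi$ on $M$, let
\[
 \Ec\dfn\int_M u\,\phi^2\,d\mu,\qquad \Fc\dfn\int_M v\,\phi^2\,d\mu.
\]

\begin{lemma}\label{lem:energy}
Assume \eqref{eq:bounds} and \eqref{eq:system}. There is a constant
$C_1=C_1(n,\lambda,L_0,C_0)>0$, independent of $k$ and $\phi$, such that
\begin{equation}\label{eq:energy}
 \dot\Fc-k\dot\Ec+C_1(\Fc+k\Ec)\geq-4\int_M v\,|\nabla\phi|^2_\Lambda\,d\mu.
\end{equation}
\end{lemma}

\begin{proof}
Primes denote $\pdtau$, and all constants depend only on $n$, $\lambda$, $L_0$,
and $C_0$. Multiplying \eqref{eq:system} by $\theta$ gives
\[
 \big|\Xt'+(\Dc\Xt+k\Xt)\big|^2+\big|\Yt'+k\Yt\big|^2\leq C(u+v).
\]
Expand the left side, keeping only $|\Xt'|^2$ and the cross terms:
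\begin{equation}\label{eq:cross}
 |\Xt'|^2+2\langle\Xt',\Dc\Xt\rangle
 +2k\big(\langle\Xt',\Xt\rangle+\langle\Yt',\Yt\rangle\big)\leq C(u+v).
\end{equation}
With $J^i\dfn2\Lambda^{ij}\langle\Xt',\nabh_j\Xt\rangle$, the product rule
gives
\begin{align*}
 u'&=2\big(\langle\Xt',\Xt\rangle+\langle\Yt',\Yt\rangle\big)+O(u),\\
 v'&=2\Lambda^{ij}\langle\nabh_i(\Xt'),\nabh_j\Xt\rangle+O(u+v)
    =\dv J-2\langle\Xt',\Dc\Xt\rangle+O(u+v),
\end{align*}
where the errors come from the bounded tensors $\beta$, $\pdtau\Lambda$, and
$[\pdtau,\nabh]$. Since $k\geq1$, it follows from \eqref{eq:cross} that
\[
 v'-ku'+C(v+ku)\geq|\Xt'|^2+\dv J.
\]
Integrate this against $\phi^2\,d\mu$. Because
$(d\mu)'=\frac12(\operatorname{tr}_gb)\,d\mu$, the integral of the left side is
at most $\dot\Fc-k\dot\Ec+C_1(\Fc+k\Ec)$. The integral of the right side is
$\int_M(\phi^2|\Xt'|^2-2\phi J^i\nabla_i\phi)\,d\mu$, and
\[
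 |2\phi J^i\nabla_i\phi|\leq4|\phi|\,|\Xt'|\sqrt{v}\,|\nabla\phi|_\Lambda
 \leq\phi^2|\Xt'|^2+4v\,|\nabla\phi|^2_\Lambda. \qedhere
\]
\end{proof}

\subsection{The backward uniqueness theorem}

\begin{theorem}[cf.\ \cite{Ko2}, Theorem 3]\label{thm:bu}
Suppose that $g(0)$ is complete, that \eqref{eq:bounds} and \eqref{eq:system}
hold on $M\times[0,\Omega]$, and that
\begin{equation}\label{eq:growth}
 \int_0^\Omega\!\!\int_M e^{-2ar_0}|\nabh X|^2\,d\mu\,d\tau<\infty
\end{equation}
for some $a>0$. If $X$ and $Y$ vanish at $\tau=0$, then they vanish on
$M\times[0,\Omega]$.
\end{theorem}

In place of \eqref{eq:growth}, it is assumed in \cite{Ko2} that $\Rm$ and
$\nabla b$ are bounded and that $|X|+|\nabh X|+|Y|\leq Ce^{L_1r_0}$. In that
case the $g(0)$-volume of $\{r_0\leq r\}$ is at most $Ve^{Vr}$ for some $V$, by
the Bishop--Gromov theorem, and $d\mu\leq C\,d\mu_{g(0)}$, by the bound on $b$.
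Hence \eqref{eq:growth} holds with $a=|L_1|+V$. The bound on $\beta$ is
discussed in Section \ref{ssec:beta}.

We apply Lemma \ref{lem:energy} with $k(\tau)\dfn Ke^{2c(\Omega-\tau)}$, where
$K\geq1$ is arbitrary and $c>0$ is specified below. Since $\dot k=-2ck$,
\begin{equation}\label{eq:mono}
 e^{-c\tau}\frac{d}{d\tau}\Big(e^{c\tau}(\Fc-k\Ec)\Big)
 =\dot\Fc-k\dot\Ec+c(\Fc+k\Ec).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:bu} for compact $M$]
Take $\phi\equiv1$ and $c=C_1$. By \eqref{eq:energy} and \eqref{eq:mono}, the
function $e^{c\tau}(\Fc-k\Ec)$ is nondecreasing. It vanishes at $\tau=0$, so
$K\Ec\leq k\Ec\leq\Fc$. Cancelling $\theta^2$, we have at each time
\[
 K\int_M\big(|X|^2+|Y|^2\big)\,d\mu\leq\int_M|\nabh X|^2_\Lambda\,d\mu.
\]
Neither integral depends on $K$. Let $K\to\infty$.
\end{proof}

\subsection{The noncompact case}
Only the choices of $\phi$ and $c$ change.

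\begin{proof}[Proof of Theorem \ref{thm:bu} in general]
Let $\psi\dfn e^{-ar_0}$ and $\phi\dfn\max\{\psi-\epsilon,0\}$, where
$\epsilon>0$. The function $\phi$ is Lipschitz, and its support is compact
since $g(0)$ is complete. By \eqref{eq:bounds} we have
$\Lambda^{ij}\leq L_0e^{L_0\Omega}g^{ij}(0)$, so
$4|\nabla\phi|^2_\Lambda\leq C_2\psi^2$ almost everywhere, with
$C_2\dfn4a^2L_0e^{L_0\Omega}$.

Take $c=C_1+C_2$. By \eqref{eq:energy}, the right side of \eqref{eq:mono} is at
least
\[
 C_2\Fc-C_2\int_Mv\,\psi^2\,d\mu=-C_2\int_Mv\,(\psi^2-\phi^2)\,d\mu.
\]
Integrating from $\tau=0$, where $\Ec=\Fc=0$, we obtain
\[
 K\Ec(\tau)\leq\Fc(\tau)
 +C_2\int_0^\Omega\!\!\int_Mv\,(\psi^2-\phi^2)\,d\mu\,ds.
\]
Let $\epsilon\searrow0$ with $K$ fixed, so that $\phi\nearrow\psi$. The last
term tends to zero by \eqref{eq:growth} and dominated convergence. Using
monotone convergence in the other two terms and cancelling $\theta^2$, we find
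\[
 K\int_M\big(|X|^2+|Y|^2\big)\psi^2\,d\mu
 \leq\int_M|\nabh X|^2_\Lambda\,\psi^2\,d\mu
\]
for every $\tau$ and every $K\geq1$. By \eqref{eq:growth}, the right side is
finite for almost every $\tau$. Thus $X$ and $Y$ vanish at almost every time,
and by continuity at every time.
\end{proof}

\subsection{A remark on the bundle metrics}\label{ssec:beta}
The bound on $\beta$ in \eqref{eq:bounds} is automatic when $M$ is compact, and
follows from the bound on $b$ for tensor bundles with their induced metrics. It
is not listed in Theorem 3 of \cite{Ko2}, but the proof there uses it to
estimate the error terms $I_1$ and $I_2$. The following example shows that it
cannot be omitted.

Let $M=\mathbb{R}$ with its standard metric, $\Omega=1$, and
$\Box=\partial_x^2$. Let $\Xc$ and $\Yc$ be trivial line bundles, with the
standard metric and connection on $\Xc$. We start from Tychonoff's solution
\[
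 h(x,\tau)\dfn\sum_{j\geq0}(-1)^jf^{(j)}(\tau)\frac{x^{2j}}{(2j)!},
 \qquad f(\tau)\dfn e^{-1/\tau^2},
\]
of $h_\tau+h_{xx}=0$. It is smooth, vanishes at $\tau=0$, and is entire in $x$.
For some $\delta>0$ and all complex $x$, it satisfies
$|h|\leq\exp\big(|x|^2/(\delta\tau)-1/(2\tau^2)\big)$; see
\cite[Section 7.1]{J}. Put $\sigma\dfn\tau\cosh x$. Where $\sigma\leq4$ we have
$|x|\leq\log(8/\tau)$, so this bound and Cauchy's estimate give
$|h|+|h_x|\leq C\tau$ there.

For $j=1,2,3$, let $\eta_j$ be a smooth function of $\sigma$ with values in
$[0,1]$, equal to $1$ for $\sigma\leq j$ and to $0$ for $\sigma\geq j+1$. Set
\[
 X\dfn\eta_3h,\qquad Y\dfn\int_0^\tau\eta_1\cdot(h^2+h_x^2)\,ds,\qquad
 w\dfn\eta_2+\frac{1-\eta_2}{Y},
\]
with $w=1$ where $\sigma\leq2$. We have $Y>0$ for $\tau>0$. Otherwise $h$ and
$h_x$ would vanish on a segment $\{x\}\times[0,\epsilon]$; by the equation, so
would every $x$-derivative of $h$, contradicting $h(0,\tau)=f(\tau)>0$. Hence
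$w$ is smooth and positive, and we give $\Yc$ the metric in which $y$ has norm
$w|y|$.

The functions $X$, $X_x$, and $wY$ are bounded. The derivative $Y_\tau$ is
supported in $\{\sigma\leq2\}$, where $w=1$ and $X=h$, so
$w|Y_\tau|\leq C(|X|+|X_x|)$. The function $X_\tau+X_{xx}$ is supported in
$\{3\leq\sigma\leq4\}$, where $wY=1$, and it is bounded because $|\sigma_x|$,
$\sigma_{xx}$, and $\tau\sigma_\tau$ are at most $4$ there. So every hypothesis
of Theorem \ref{thm:bu} except the bound on $\beta$ holds, as does every
hypothesis listed in Theorem 3 of \cite{Ko2}. Yet $X(0,\tau)=f(\tau)\neq0$ for
$\tau>0$.

\section{Applications to geometric flows}\label{sec:apps}

The reductions of the following flows to \eqref{eq:system} are due to
Kotschwar, and we use them unchanged.

\subsection{The Ricci flow}
Let $g$ and $\gt$ be complete solutions of $\partial_tg=-2\Rc(g)$ on
$M\times[0,\Omega]$, with uniformly bounded curvature, which agree at
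$t=\Omega$. Put $\tau=\Omega-t$, $A=\nabla-\nabt$, and
\[
 X=(\Rm-\Rmt)\oplus(\nabla\Rm-\nabt\Rmt),\qquad
 Y=(g-\gt)\oplus A\oplus\nabla A.
\]
For each $\delta\in(0,\Omega)$, it is shown in \cite[Section 2]{Ko1} that
\eqref{eq:system} holds for $\tau\in[0,\Omega-\delta]$ with
$\Lambda^{ij}=g^{ij}$, and that $A$ and the covariant derivatives of both
curvature tensors are bounded on that interval. Thus \eqref{eq:bounds} holds
and $\nabla X$ is bounded, which gives \eqref{eq:growth} by volume comparison.
Applying Theorem \ref{thm:bu} and letting $\delta\searrow0$, we recover the
conclusion of \cite{Ko1} that $g\equiv\gt$.

\subsection{The cross-curvature flow}
Consider two solutions of the cross-curvature flow on a closed three-manifold,
with sectional curvatures of one strict sign, which agree at the final time. In
\cite[Section 3.2]{Ko2} their difference is made a component of a solution of
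\eqref{eq:system} which vanishes at $\tau=0$. There $\Lambda$ is the Einstein
tensor of one solution, with the sign that makes it positive definite.
Conditions \eqref{eq:bounds} and \eqref{eq:growth} hold by compactness, so the
two solutions coincide.

\section{Fourth-order systems on closed manifolds}\label{sec:higher}

On a closed manifold the order of the operator plays no role in the argument.
We illustrate this with the system obtained for the $L^2$-curvature flow in
\cite[Section 4.1]{Ko2}.

\begin{proposition}
Let $g(\tau)$, $\tau\in[0,\Omega]$, be a smooth family of metrics on a closed
manifold. Let $X$ and $Y$ be smooth families of sections of direct sums of
tensor bundles, vanishing at $\tau=0$, such that
\[
 |\pdtau X-\Delta^2X|+|\pdtau Y|
 \leq C_0\big(|X|+|\nabla X|+|\nabla^2X|+|Y|\big).
\]
Then $X$ and $Y$ vanish identically.
\end{proposition}

\begin{proof}
Define $\Xt$, $\Yt$, and $\Ec$ as before with $\phi\equiv1$, and let
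$\Fc\dfn\|\Delta\Xt\|_{L^2}^2$. The standard elliptic estimate gives
$\|\Xt\|^2_{H^2}\leq C(\Ec+\Fc)$; here and below, constants are independent of
$k$ and $\tau$. Expanding squares as in \eqref{eq:cross} and integrating, we
get
\[
 2k\int_M\big(\langle\Xt',\Xt\rangle+\langle\Yt',\Yt\rangle\big)\,d\mu
 -2\int_M\langle\Delta(\Xt'),\Delta\Xt\rangle\,d\mu\leq C(\Ec+\Fc).
\]
Since $[\pdtau,\Delta]$ has order at most two, the left side is
$k\dot\Ec-\dot\Fc+O(\Fc+k\Ec)$. Thus $\dot\Fc-k\dot\Ec+c(\Fc+k\Ec)\geq0$ for
some $c$ independent of $k$, and we finish as in the compact case of
Theorem \ref{thm:bu}.
\end{proof}

We do not treat the noncompact fourth-order case, which is also considered in
\cite{Ko2}. There a spatial weight introduces third derivatives of $X$, which
$\Ec$ and $\Fc$ do not control.

\end{document}
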